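\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Fr}{\operatorname{Frac}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}

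\begin{document}

\title{\bf Integrability of geodesic flows on totally geodesic
submanifolds and of subsystems of integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $N$ be an invariant symplectic submanifold of a real analytic
Hamiltonian system which is integrable by means of meromorphic
functions. We prove that the system induced on $N$ is integrable, in
the noncommutative sense, by means of meromorphic functions. Nothing
is assumed about the behaviour of the given integrals along $N$.
Conversely, every noncommutatively integrable system is obtained in
this way from a Liouville integrable one. In particular, a compact
totally geodesic submanifold of a Riemannian manifold with
analytically integrable geodesic flow has a completely integrable
geodesic flow, with smooth commuting integrals. We also show that for
every homogeneous space $G/K$ of a compact Lie group the geodesic flow
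of the standard metric on the tangent bundle $T(G/K)$ is Liouville
integrable by means of integrals polynomial in momenta.
\end{abstract}

\section*{Introduction}

Let $Q$ be a Riemannian manifold with an integrable geodesic flow and
let $\tilde Q\subset Q$ be a totally geodesic submanifold. We ask
whether the geodesic flow of $\tilde Q$ must be integrable. The same
question can be put for any \emph{subsystem} of an integrable
Hamiltonian system, that is, for its restriction to an invariant
symplectic submanifold $N$. The difficulty is that $N$ may lie in the
set where the integrals are dependent. They may even be constant on
$N$.

Our starting point is the paper of Mykytyuk~\cite{My14}, who studied
the totally geodesic suborbits of an adjoint orbit defined by an
involution. He proved their Liouville integrability under a hypothesis
which makes the integrals of the ambient orbit independent at some
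point of the subsystem. He verified this hypothesis for the unitary
group, recovering a theorem of Dragovi\'c, Gaji\'c and
Jovanovi\'c~\cite{DGJ09}, and he regarded the result as an example of
a general phenomenon~\cite[Remark~2.7]{My14}. Additional hypotheses
are also needed in the work of Bolsinov~\cite{Bol91} on singular
coadjoint orbits and of Jovanovi\'c~\cite{Jo02} on submersion metrics.
Recently Chen and Jiang~\cite{CJ26} and Liu, Liu and
Zhang~\cite{LLZ26} proved that analytically integrable geodesic flows
have zero topological entropy. This limits the complexity of a
subsystem, but does not provide it with first integrals.

We show that no hypothesis on $N$ is needed, and we determine which
systems occur as subsystems (Theorems~\ref{th.1} and~\ref{th.2},
Corollary~\ref{co.3}):\vskip4pt

\parbox{.9\textwidth}{
in the class of meromorphic integrals, the subsystems of Liouville
integrable systems are exactly the systems which are integrable in the
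noncommutative sense.}
\vskip4pt

\noindent
The same holds for integrals which are rational in momenta. If the
Hamiltonian of the subsystem is proper, it is also Liouville
integrable by means of $C^\infty$ functions
(Proposition~\ref{pr.5}). In this way we answer the opening question
(Theorem~\ref{th.6}) and obtain a converse for pseudo-Riemannian
metrics (Theorem~\ref{th.8}). Another consequence is that, on the Lie
algebra of an algebraic group, an Euler equation which is rationally
integrable on generic coadjoint orbits is integrable on every orbit
(Theorem~\ref{th.9}).

These results bear on the conjecture of Mishchenko and
Fomenko~\cite{MF78a} that noncommutative integrability implies
Liouville integrability within the same class of functions. By the
statement above, the meromorphic form of that conjecture is equivalent
to the inheritance of Liouville integrability by subsystems. Its best
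known open case concerns polynomial integrals for the normal metric of
a compact homogeneous space $G/K$~\cite[Conjecture~6.1]{BJ04a}. We do
not settle this case. We do prove, for all pairs $(G,K)$, the
corresponding assertion for the tangent bundle $T(G/K)$, which
contains $G/K$ as a totally geodesic submanifold
(Theorem~\ref{th.11}). The integrals which we obtain on a subsystem
are in general only meromorphic, and they cannot always be chosen to
commute (Remark~\ref{re.4}).

To prove Theorem~\ref{th.1} we expand the flow in the initial
condition and apply derivations of the field of coefficients to this
expansion. The idea of using all jets of the flow along a singular
solution comes from the theory of Ziglin~\cite{Zi82}, Morales-Ruiz,
Ramis and Sim\'o~\cite{MRS07} and Casale~\cite{Ca09}, where it yields
obstructions to integrability. For algebraic foliations, first
integrals were obtained from the closures of leaves by
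Bonnet~\cite{Bo06}. The converse theorem is a variant of the cotangent
lift of Ayoul and Zung~\cite{AZ10}, and the passage from invariant
tori to smooth commuting integrals is due to Bolsinov and
Jovanovi\'c~\cite{BJ03}.

\section{Classes of functions and notions of integrability}
\label{s.1}

Manifolds are connected. Manifolds, maps and tensors are real analytic
unless we say otherwise. Submanifolds may be immersed. A property
holds at \emph{generic} points if it holds on an open dense set. On a
symplectic manifold $(M,\omega)$ we put $df=-\omega(X_f,\cdot)$ and
$\{f,g\}=X_fg$.

\begin{definition}
A \emph{class of functions} on $(M,\omega)$ is a Poisson algebra $\cR$
of analytic functions which contains the constants and whose
differentials span $T^*_xM$ for every $x\in M$. Its field of fractions
is denoted by $\Fr\cR$.
\end{definition}

By Grauert's embedding theorem~\cite{Gr58}, the algebra of all
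analytic functions is a class. We call the elements of its field of
fractions \emph{meromorphic}. On a cotangent bundle the analytic
functions polynomial in momenta form a class too. Their quotients are
called \emph{rational in momenta}.

\begin{definition}
Let $\cA$ be an algebra of meromorphic functions on $M$. An analytic
Hamiltonian $H$ is \emph{integrable by means of} $\cA$ if $\cA$
contains first integrals $F_1,\dots,F_r$ of $X_H$ such that
\begin{equation}\label{eq.1}
dF_1\wedge\dots\wedge dF_r\not\equiv0,\qquad
\omega\wedge dF_1\wedge\dots\wedge dF_r\equiv0 .
\end{equation}
It is \emph{Liouville integrable by means of} $\cA$ if one can take
$r=\frac12\dim M$.
\end{definition}

Condition~\eqref{eq.1} says that the space $\bigcap_l\ker dF_l$ is
isotropic at generic points. This is the noncommutative integrability
of~\cite{Ne72,MF78a}. For $r=\frac12\dim M$ it means that the $F_l$
are in involution.

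\begin{lemma}\label{le.1}
Let $\cA$ be a class $\cR$ or its field of fractions, and let
$H\in\cR$ be integrable by means of $\cA$. Let $F=(F_1,\dots,F_r)$ be
a maximal independent family of first integrals from $\cA$, and put
$k=\dim M-r$. Then at generic points the space $V=\ker dF$ is
isotropic, contains $X_H$ and is annihilated by $dH$. Moreover, there
are vector fields
$$
Y_\alpha=\sum_l a_{\alpha l}X_{F_l},\qquad \alpha=1,\dots,k,\quad
a_{\alpha l}\in\cA,
$$
which form a basis of $V$ at generic points and commute with each
other and with $X_H$.
\end{lemma}

\begin{proof}
By maximality, every first integral from $\cA$ is a function of $F$
near a generic point. This applies to $H$, to the brackets
$\{F_l,F_m\}$ and to the integrals in~\eqref{eq.1}, which gives the
first assertion.

Since $V$ is isotropic, it lies in its skew-orthogonal complement,
which is spanned by the $X_{F_l}$. So $V$ consists of the vectors
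$\sum a_lX_{F_l}$ with $(a_l)$ in the kernel of the matrix
$(\{F_l,F_m\})$. By Cramer's rule this kernel has a basis
$(a_{\alpha l})$ whose entries are polynomials in the brackets. These
entries are first integrals, whence $[X_H,Y_\alpha]=0$.

Near a generic point $F$ is a Poisson map onto a domain with a Poisson
structure of corank $k$. Let $h_1,\dots,h_k$ be independent Casimir
functions of this structure. Then
$Y_\alpha=\sum_\beta b_{\alpha\beta}(F)X_{h_\beta(F)}$. The fields
$X_{h_\beta(F)}$ commute and annihilate $F$, so the $Y_\alpha$
commute.
\end{proof}

We also need a standard fact of differential algebra~\cite{Ko73}.

\begin{lemma}\label{le.2}
Let $\bbK$ be a field of characteristic zero with a derivation
$\partial$, and let $E$ be a $\partial$-stable subfield. Put
$\bbK_0=\ker\partial$ and $C=E\cap\bbK_0$. Then every derivation of
$E$ which vanishes on $C$ extends to a derivation of $\bbK$ which
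vanishes on $\bbK_0$.
\end{lemma}

\begin{proof}
Elements of a differential field are linearly dependent over its
constants if and only if their Wronskian is zero. Hence elements of
$E$ which are independent over $C$ remain independent over $\bbK_0$,
and the map $E\otimes_C\bbK_0\to\bbK$ is injective. If $D$ is the
given derivation, then $D\otimes1$ defines a derivation of the
compositum $E\bbK_0$ which is zero on $\bbK_0$. In characteristic zero
a derivation of a subfield extends to the whole field.
\end{proof}

\section{The integrability of subsystems}
\label{s.2}

\subsection{First integrals on an invariant submanifold}

\begin{theorem}\label{th.1}
Let $\cR$ be a class of functions on $(M,\omega)$ and let $H\in\cR$ be
integrable by means of $\Fr\cR$. Let $\iota:N\to M$ be a submanifold
to which $X_H$ is tangent. Then the field $\Fr(\iota^*\cR)$ contains
first integrals $c_1,\dots,c_s$ of $X_H|_N$ such that $\iota^*\omega$
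vanishes on $\bigcap_j\ker dc_j$ at generic points of $N$.

In particular, if $N$ is symplectic, then $H|_N$ is integrable by
means of $\Fr(\iota^*\cR)$.
\end{theorem}

\begin{proof}
Fix $b_0\in N$ and put $x_0=\iota(b_0)$, $2n=\dim M$. Choose
$z_1,\dots,z_{2n}\in\cR$ which are coordinates near $x_0$, and write
$\partial_i=\partial/\partial z_i$. Let $S$ be the ring of germs at
$x_0$ of the quotients $f/g$ with $f,g\in\cR$ and $g(x_0)\ne0$. It is
closed under the Poisson bracket. We have
$\{z_i,f\}=\sum_j\{z_i,z_j\}\partial_jf$, and the matrix
$(\{z_i,z_j\})$ is invertible over $S$. Therefore
$\partial_jS\subset S$, and the coefficients $\omega_{ij}$ of $\omega$
belong to $S$.

\smallskip\noindent
\emph{Step 1: the choice of the integrals.}
Let $\phi^t$ be the local flow of $X_H$. Let $\bbK$ be the field of
fractions of the ring of germs of analytic functions on $N\times\bbR$
at $(b_0,0)$. We equip it with the derivation $\partial/\partial t$,
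whose kernel is denoted by $\bbK_0$. For $f\in S$ put
$$
\tilde f(b,t)=f\bigl(\phi^t(\iota b)\bigr),
$$
and let $E\subset\bbK$ be the field generated by all $\tilde f$. Since
$N$ is invariant, $\tilde f=0$ if and only if $\iota^*f=0$. Hence
$\tilde f\mapsto\iota^*f$ identifies $E$ with $\Fr(\iota^*\cR)$. It
turns $\partial/\partial t$ into $X_H|_N$, and it turns
$C=E\cap\bbK_0$ into the subfield of first integrals.

Let $W\subset E^{2n}$ be the space of solutions $v=(v_i)$ of the
linear equations
\begin{align}
&\sum_i v_i\,\widetilde{\partial_if}=0
&&\text{for }f\in S\text{ with }\tilde f=0,\label{eq.2}\\
&\sum_i v_i\bigl(\tilde g\,\widetilde{\partial_if}
-\tilde f\,\widetilde{\partial_ig}\bigr)=0
&&\text{for }f,g\in S\text{ with }\tilde g\ne0,\
\tilde f/\tilde g\in C.\label{eq.3}
\end{align}
Finitely many of these equations define $W$. Let $c_1,\dots,c_s$ be
the first integrals $\iota^*f/\iota^*g$ which occur in the chosen
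equations of type~\eqref{eq.3}.

At a generic point $b$ near $b_0$, the real solutions of the chosen
equations are spanned by the values at $b$ of a basis of $W$. Every
vector of $T_bN\cap\bigcap_j\ker dc_j$ is such a solution. So it is
enough to prove that
\begin{equation}\label{eq.4}
\sum_{i,j}\tilde\omega_{ij}\,v_iv'_j=0
\qquad\text{for all }v,v'\in W.
\end{equation}
Indeed, after passing to a maximal independent subfamily of the $c_j$,
this gives the identity
$\iota^*\omega\wedge dc_1\wedge\dots\wedge dc_s=0$ near $b_0$. By
analyticity it then holds on all of $N$.

\smallskip\noindent
\emph{Step 2: derivations.}
Let $v\in W$. By~\eqref{eq.2} the formula
\begin{equation}\label{eq.5}
D\tilde f=\sum_i v_i\,\widetilde{\partial_if},\qquad f\in S,
\end{equation}
defines a derivation $D$ of $E$, and $D\tilde z_i=v_i$.
By~\eqref{eq.3} it vanishes on $C$. Using Lemma~\ref{le.2}, extend it
to a derivation of $\bbK$ which vanishes on $\bbK_0$. We let $D$ act
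coefficientwise on the ring of formal series $\bbK[[u]]$,
$u=(u_1,\dots,u_{2n})$, and hence on its field of fractions.

\smallskip\noindent
\emph{Step 3: expansion of the flow.}
Denote by $\iota b+u$ the point with coordinates $z(\iota b)+u$. For
$f\in S$ let
$$
f^0\in\bbK_0[[u]]\qquad\text{and}\qquad f^\phi\in\bbK[[u]]
$$
be the Taylor series in $u$ of $f(\iota b+u)$ and of
$f(\phi^t(\iota b+u))$. At $(b,t)=(b_0,0)$ both reduce to the Taylor
series of $f$ at $x_0$. So the homomorphisms $f\mapsto f^0$ and
$f\mapsto f^\phi$ are injective, and they extend to $\Fr S$.

Put $\Phi_i=z_i^\phi$. The constant term of $\Phi_i$ is $\tilde z_i$,
and
$$
f^\phi=\sum_\gamma\frac1{\gamma!}\,\widetilde{\partial^\gamma f}\,
(\Phi-\tilde z)^\gamma .
$$
Apply $D$ to this sum. By~\eqref{eq.5} the derivatives of the
coefficients contribute $\sum_i(\partial_if)^\phi\,v_i$. The
derivatives of the powers contribute
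$\sum_i(\partial_if)^\phi\,(D\Phi_i-v_i)$. Thus
\begin{equation}\label{eq.6}
D(f^\phi)=\sum_i(\partial_if)^\phi\,D\Phi_i .
\end{equation}
By the quotient rule,~\eqref{eq.6} holds for all $f\in\Fr S$.

\smallskip\noindent
\emph{Step 4: isotropy.}
Let $F_1,\dots,F_r\in\Fr\cR$ be first integrals
satisfying~\eqref{eq.1}. They are invariant under the flow, so
$F_l^\phi=F_l^0$. Since $D$ vanishes on $\bbK_0$, we have
$D(F_l^0)=0$. By~\eqref{eq.6} the vector $(D\Phi_i)$ therefore lies in
the kernel of the matrix $\bigl((\partial_iF_l)^\phi\bigr)$.

By~\eqref{eq.1}, the kernel of the matrix $(\partial_iF_l)$ over the
field $\Fr S$ is isotropic for $(\omega_{ij})$. This property is
preserved by the extension of fields $f\mapsto f^\phi$. If $D'$ is a
derivation attached to $v'\in W$, we conclude that
$$
\sum_{i,j}\omega_{ij}^\phi\,D\Phi_i\,D'\Phi_j=0 .
$$
The left side belongs to $\bbK[[u]]$, and its constant term is the
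left side of~\eqref{eq.4}.
\end{proof}

Note that the integrals $F_l$ may vanish on $N$, or have poles or
points of indeterminacy along it. They enter the proof only through
their expansions in $u$.

\subsection{The converse theorem}

Let $(N,\omega)$ be a symplectic manifold with a class of functions
$\cR$. Let $\pi:T^*N\to N$ be the projection and $\Omega$ the
canonical symplectic form. For a vector field $Y$ on $N$ denote by
$p_Y$ the corresponding fibrewise linear function on $T^*N$. For each
$\lambda\in\bbR$ the form $\Omega+\lambda\pi^*\omega$ is symplectic,
and its Poisson bracket is given by
\begin{equation}\label{eq.7}
\begin{gathered}
\{\pi^*f,\pi^*g\}=0,\qquad \{p_Y,\pi^*f\}=\pi^*(Yf),\\
\{p_Y,p_{Y'}\}=p_{[Y,Y']}-\lambda\,\pi^*\bigl(\omega(Y,Y')\bigr).
\end{gathered}
\end{equation}
Hence the functions $\pi^*f$ and $p_{X_f}$, $f\in\cR$, generate a
class $\hat\cR$ on $T^*N$. Its restriction to the zero section is
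$\cR$.

\begin{theorem}\label{th.2}
Let $H\in\cR$ be integrable by means of $\cR$ {\upshape(}resp.
$\Fr\cR${\upshape)}. Then for all $\lambda,\mu\in\bbR$ the Hamiltonian
$\hat H=p_{X_H}+\mu\pi^*H$ on $(T^*N,\Omega+\lambda\pi^*\omega)$ is
Liouville integrable by means of $\hat\cR$ {\upshape(}resp.
$\Fr\hat\cR${\upshape)}. For $\lambda=\mu=1$ the zero section is an
invariant symplectic submanifold, and the system induced on it is
$(N,\omega,H)$.
\end{theorem}

\begin{proof}
Take $F_l$ and $Y_\alpha$ as in Lemma~\ref{le.1}. The functions
$\pi^*F_l$ and $p_{Y_\alpha}$ belong to $\hat\cR$ (resp.
$\Fr\hat\cR$). There are $r+k=\dim N$ of them. They are independent,
because the $\pi^*F_l$ are independent and constant on the fibres of
$\pi$, while the $p_{Y_\alpha}$ are independent on a generic fibre.

The fields $X_H,Y_1,\dots,Y_k$ commute, annihilate $F$ and $H$, and
take values in the isotropic space $V$. By~\eqref{eq.7} our functions
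commute with each other and with $\hat H$.

For $\lambda=\mu=1$ the Hamiltonian field of $\hat H$ is the natural
lift of $X_H$ to $T^*N$, which is tangent to the zero section. The
symplectic form and $\hat H$ restrict there to $\omega$ and $H$.
\end{proof}

Theorems~\ref{th.1} and~\ref{th.2} together give the following
description of subsystems.

\begin{corollary}\label{co.3}
For a Hamiltonian $H\in\cR$ on $N$ the following are equivalent.
\begin{itemize}
\item[{\upshape(1)}] $H$ is integrable by means of $\Fr\cR$.
\item[{\upshape(2)}] There are a symplectic manifold $M$ with a class
$\cR'$ and a Hamiltonian $H'\in\cR'$, Liouville integrable by means of
$\Fr\cR'$, such that $N$ is an invariant symplectic submanifold of
$M$, $H'|_N=H$ and $\cR'|_N=\cR$.
\end{itemize}
\end{corollary}

\begin{remark}\label{re.4}
In Theorem~\ref{th.1} one cannot replace ``integrable'' by ``Liouville
integrable''. We use a familiar type of Poisson structure. Let $\Pi$
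be a constant nondegenerate Poisson structure on the torus $T^4$ whose
six entries are linearly independent over $\mathbb Q$. Put
$N=T^4\times T^*S^1$ and $H=p^2/2$, where $p$ is the momentum on
$T^*S^1$. Let $\cR$ consist of the trigonometric polynomials with
coefficients in $\bbR[p]$. Then $H$ is integrable by means of $\cR$,
so by Theorem~\ref{th.2} it is a subsystem of a Liouville integrable
system.

Suppose that $H$ is Liouville integrable by means of $\Fr\cR$. The
three integrals do not depend on the angle of $S^1$. Two of them, $f$
and $g$, are algebraically independent over $\bbC(p)$. Order the
Fourier exponents in $\bbZ^4$ lexicographically. For nonzero
$h\in\bbC(p)[f,g]$ let $\nu(h)$ be the leading exponent of its
numerator minus that of its denominator. The coefficient of
$\{h,h'\}$ at the exponent $\nu(h)+\nu(h')$ is a nonzero multiple of
$\Pi(\nu(h),\nu(h'))$, and it must vanish. By the choice of $\Pi$, all
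vectors $\nu(h)$ lie on one line. But the polynomials in $f,g$ of
degree at most $m$ form a space of dimension greater than $m^2/2$ over
$\bbC(p)$. They give that many distinct vectors $\nu(h)$, all of
length $O(m)$. This is a contradiction for large $m$.
\end{remark}

\subsection{Invariant tori and smooth commuting integrals}

Generic level sets of meromorphic integrals need not be compact, so
the usual theorem on action--angle variables does not apply to them
directly. We use recurrence instead.

\begin{proposition}\label{pr.5}
Let $H$ be an analytic Hamiltonian on $(N,\omega)$ which is integrable
by means of meromorphic functions. Suppose that $H$ is a proper map of
$N$ into some interval. Then an open dense subset of $N$ is a union of
invariant domains with coordinates $(I,\varphi\bmod1,p,q)$ in which
$$
\omega=\sum dI_i\wedge d\varphi_i+\sum dp_m\wedge dq_m,
\qquad H=H(I).
$$
Moreover, $H$ has $\frac12\dim N$ first integrals of class $C^\infty$
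which are in involution and independent on an open dense set.
\end{proposition}

\begin{proof}
The flow is complete. By the Poincar\'e recurrence theorem the
recurrent points form a residual set. Take $F$ and $Y_\alpha$ as in
Lemma~\ref{le.1}. Let $U$ be the set where $F$ is an analytic
submersion and the $Y_\alpha$ are independent. It is open and dense.
It is invariant, because the flow preserves $F$ and the $Y_\alpha$.
For $s\in\bbR^k$ let $\psi^s$ be the time-one map of the field
$\sum s_\alpha Y_\alpha$ on $U$, wherever it is defined.

\smallskip\noindent
\emph{Step 1.}
Let $y\in U$ be recurrent, and let $\Lambda$ be the connected
component of the fibre of $F|_U$ through $y$. The flow acts on
$\Lambda$ by isometries of the metric in which the frame $(Y_\alpha)$
is orthonormal. The isometry group of $\Lambda$ is a Lie group acting
properly. Since $y$ is recurrent, the flow is not a closed embedding
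of $\bbR$ into this group. So its closure is a torus.

This torus preserves the frame. Hence it acts freely, and its
generators commute with the $Y_\alpha$, so that they are constant
combinations of the $Y_\alpha$. Thus there are independent vectors
$s_1,\dots,s_j\in\bbR^k$ such that the fields
$\sum_\alpha s_{i\alpha}Y_\alpha$ generate a free action of
$\bbR^j/\bbZ^j$ on $\Lambda$. The orbit of $y$ is the closure $T_y$ of
its trajectory. We call $(s_1,\dots,s_j)$ a \emph{period basis} at
$y$.

\smallskip\noindent
\emph{Step 2.}
Since $\psi^s$ preserves $F$, the equation $\psi^s(y)=y$ amounts to
$k$ equations with an invertible derivative in $s$. So near each of
its points the set of solutions $(y,s)$ is the graph of an analytic
function of $y$. This function is locally constant along the fibres of
$F$, because $\psi^s$ commutes with $\psi^{s'}$ for small $s'$. Hence
it has the form $s=\sigma(F(y))$. Countably many such local graphs
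cover the set of solutions.

Let $O\subset U$ be open and nonempty. By Baire's theorem there are
local solutions $\sigma_1,\dots,\sigma_j$ and a nonempty open set
$O'\subset O$ with the following property. The set $Z$ of recurrent
points $y\in O'$ at which $(\sigma_i(F(y)))$ is a period basis is
dense in $O'$.

Fix $y_0\in Z$. The fields $\sum_\alpha\sigma_{i\alpha}(F)Y_\alpha$,
$i=1,\dots,j$, are defined near the compact set $T_{y_0}$ and commute.
Their time-one maps are the identity near $y_0$ and hence, by
analyticity, near $T_{y_0}$. So they generate a free torus action on a
neighbourhood $O''$ of $T_{y_0}$. We may assume that each orbit in
$O''$ meets $O'$.

The orbits through the points of $Z$ are closures of trajectories, and
their union is dense in $O''$. Therefore $X_H$ is tangent to all
orbits, and every continuous first integral on $O''$ is constant on
them. So the analytic functions on the orbit space are exactly the
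analytic first integrals, and they are closed under the Poisson
bracket. The orbits are isotropic, since they lie in the fibres of
$F$. By Nekhoroshev's theorem~\cite{Ne72}, an isotropic fibration with
compact connected fibres, whose base functions are closed under the
bracket, has coordinates $(I,\varphi,p,q)$ as in the statement near
each fibre. We take $T_{y_0}=\{I=p=q=0\}$. The function $H$ does not
depend on $\varphi$ and commutes with $p$ and $q$, so $H=H(I)$.

\smallskip\noindent
\emph{Step 3} (following~\cite{BJ03}).
Call a \emph{tube} a set $\{\rho<\varepsilon\}$, where
$\rho=|I|^2+|p|^2+|q|^2$, which is relatively compact in such a
coordinate domain. Tubes are invariant. Every nonempty invariant open
set contains a tube: it contains a point $y_0$ as in Step 2, and then
also the minimal set $T_{y_0}$. Hence a maximal family of disjoint
tubes has a dense union. This family is at most countable.

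On a tube, the functions $I_i$ and $p_m^2+q_m^2$ are
$\frac12\dim N$ commuting, generically independent first integrals.
Denote them by $g_l$. The function
$\chi=\exp(-1/(\varepsilon-\rho))$ is a function of $g=(g_l)$. The
products $\chi g_l$, extended by zero, are commuting first integrals
of class $C^\infty$. They are independent at generic points of the
tube, because the Jacobian of the map $g\mapsto\chi(g)g$ is analytic
and is not zero at $g=0$. It remains to add these functions over all
tubes, with positive coefficients which decrease so fast that the sums
converge in $C^\infty$.
\end{proof}

\subsection{Geodesic flows on totally geodesic submanifolds}

Let $(Q,\mathbf g)$ be a pseudo-Riemannian manifold. We identify $TQ$
with $T^*Q$ by the metric and denote the geodesic Hamiltonian by $H$.
Submanifolds $\tilde Q\subset Q$ are assumed to have a nondegenerate
induced metric.

The canonical one-form takes the value $\mathbf g(x,\mathrm{pr}_*Z)$
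on a vector $Z\in T_x(TQ)$, where $\mathrm{pr}:TQ\to Q$ is the
projection. So it restricts to the canonical one-form of $T\tilde Q$,
and $T\tilde Q$ is a symplectic submanifold of $TQ$
(cf.~\cite[Proposition~1.4]{My14}). It is invariant under the geodesic
flow if and only if $\tilde Q$ is totally geodesic. Functions
polynomial in momenta restrict to functions of the same kind.
Theorem~\ref{th.1} and Proposition~\ref{pr.5} now give the following
result.

\begin{theorem}\label{th.6}
Let $\tilde Q$ be a totally geodesic submanifold of $(Q,\mathbf g)$.
\begin{itemize}
\item[{\upshape(1)}] If the geodesic flow of $Q$ is integrable by
means of functions rational in momenta, then so is the geodesic flow
of $\tilde Q$.
\item[{\upshape(2)}] Let $\mathbf g$ be Riemannian and
$\dim\tilde Q\geqslant2$. If the geodesic flow of $Q$ is integrable by
means of meromorphic functions on a domain $\{e_1<H<e_2\}$,
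$0\leqslant e_1<e_2\leqslant\infty$, then so is the geodesic flow of
$\tilde Q$ on the corresponding domain of $T\tilde Q$.
\item[{\upshape(3)}] Let $\mathbf g$ be Riemannian and $\tilde Q$
compact. Then in both cases the geodesic flow of $\tilde Q$ has
$\dim\tilde Q$ generically independent first integrals of class
$C^\infty$ in involution, on $T\tilde Q$ in case {\upshape(1)} and on
the above domain in case {\upshape(2)}.
\end{itemize}
\end{theorem}

\begin{remark}
In two cases the rational or meromorphic integrals in (1) and (2) can
be chosen to commute. The first is $\dim\tilde Q=2$, since then the
Hamiltonian and any integral independent of it will do. The second is
the case when the trajectories which are dense in Lagrangian tori fill
a nonmeagre subset of $T\tilde Q$. Then the generic level sets, being
isotropic, must be Lagrangian.

Theorem~\ref{th.6} applies to every totally geodesic submanifold of an
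adjoint orbit equipped with one of the integrable metrics
of~\cite{MP04,BJ04}. Where the hypothesis
of~\cite[Theorem~2.6]{My14} holds, that theorem says more, since its
integrals are polynomial and commute.
\end{remark}

Part (1) has a converse. In natural coordinates $(q,v)$ on $TQ$ put
$$
\hat{\mathbf g}=(g_{ij}+v^m\partial_mg_{ij})\,dq^idq^j
+2g_{ij}\,dq^idv^j .
$$
This is the sum of the complete lift of $\mathbf g$~\cite{YI73} and
its pull-back to $TQ$. It is a metric of neutral signature.

\begin{theorem}\label{th.8}
The zero section of $(TQ,\hat{\mathbf g})$ is totally geodesic and
isometric to $(Q,\mathbf g)$. If the geodesic flow of $\mathbf g$ is
integrable by means of functions polynomial {\upshape(}resp.
rational{\upshape)} in momenta, then the geodesic flow of
$\hat{\mathbf g}$ is Liouville integrable by means of functions of the
same kind.

Consequently, a geodesic flow is integrable by means of functions
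rational in momenta if and only if the manifold is totally geodesic in
a pseudo-Riemannian manifold whose geodesic flow is Liouville
integrable by means of such functions.
\end{theorem}

\begin{proof}
Let $(\alpha,\beta)$ be the momenta conjugate to $(q,v)$. The geodesic
Hamiltonian of $\hat{\mathbf g}$ is
$$
\hat H=g^{ij}\alpha_i\beta_j
+\tfrac12\bigl(v^m\partial_mg^{ij}-g^{ij}\bigr)\beta_i\beta_j .
$$
The vectors tangent to the zero section correspond to the set
$\{v=0,\ \alpha=\beta\}$. On this set Hamilton's equations give
$\dot v=0$ and
$\dot\alpha_m=\dot\beta_m=-\frac12\partial_mg^{ij}\beta_i\beta_j$.
This proves the first assertion.

The canonical symplectomorphism $T^*(TQ)\to T^*(T^*Q)$ takes
$(q,v,\alpha,\beta)$ to the covector $\alpha\,dq-v\,dp$ at the point
$(q,p)=(q,\beta)$. For a function $f$ on $N=T^*Q$ it turns $\pi^*f$
and $p_{X_f}$ into
$$
f(q,\beta)\qquad\text{and}\qquad
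\alpha_i\frac{\partial f}{\partial p_i}(q,\beta)
+v^i\frac{\partial f}{\partial q^i}(q,\beta).
$$
These are polynomial in $(\alpha,\beta)$ if $f$ is polynomial in
momenta. Also $\hat H=p_{X_H}-\pi^*H$. Now apply Theorem~\ref{th.2}
with $\lambda=0$ and $\mu=-1$. The last assertion follows from this
and Theorem~\ref{th.6}\,(1).
\end{proof}

\subsection{Euler equations on singular coadjoint orbits}

Let $G$ be the identity component of a real linear algebraic group,
for instance a compact connected Lie group, and let $\fg$ be its Lie
algebra. Denote by $\omega_\cO$ the symplectic form of a coadjoint
orbit $\cO\subset\fg^*$.

\begin{theorem}\label{th.9}
Let $H$ be a polynomial on $\fg^*$. Suppose that its Euler equation
has rational first integrals $F=(F_1,\dots,F_r)$ such that, at generic
points $y\in\fg^*$, the space $\ker dF$ meets the tangent space of the
orbit of $y$ in an isotropic subspace. Then on every coadjoint orbit
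$\cO$ the Hamiltonian $H|_\cO$ is integrable by means of rational
functions.
\end{theorem}

\begin{proof}
Write $T^*G=G\times\fg^*=\{(g,y)\}$ and let $\cR$ be the class of
regular functions on it. Let $\mu(g,y)=\Ad^*g\,(y)$ be the moment map
of the left action. Each level set of $\mu$ is a copy of $G$, and $y$
maps it onto a coadjoint orbit. Up to sign, the symplectic form of
$T^*G$ restricts on it to the pull-back of the form of this orbit.
Therefore the generic level sets of the first integrals $(\mu,F(y))$
of $H(y)$ are isotropic, and $H(y)$ is integrable by means of
$\Fr\cR$.

Choose $x\in\cO$ and put $N=\mu^{-1}(x)$. Let $E$ and $E_0\subset E$
be the fields of rational functions on $N$ and on $\cO$. The flow
defines a derivation of $E$ which preserves $E_0$. Let $C$ and $C_0$
be its kernels in $E$ and $E_0$.

Let $v,v'$ be rational vector fields on $\cO$ which annihilate $C_0$.
By Lemma~\ref{le.2} they extend to derivations of $E$ which annihilate
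$C$. These are rational vector fields on $N$ which project to $v$ and
$v'$. By Theorem~\ref{th.1} the symplectic form vanishes on this pair,
so $\omega_\cO(v,v')=0$. At generic points such fields span the common
kernel of the differentials of the elements of $C_0$, and the theorem
follows.
\end{proof}

\subsection{Integrable geodesic flows on $T(G/K)$}

For normal homogeneous spaces the ambient metric in Theorem~\ref{th.8}
can be replaced by a complete Riemannian one. Let $G$ be a compact
connected Lie group with an invariant scalar product
$\langle\cdot,\cdot\rangle$ on $\fg$. Let $K$ be any closed subgroup
and $\fm=\fk^\perp$. Denote by $I(\fg)$ the algebra of invariant
polynomials on $\fg$, and by $\fg^a$ and $\fk^a$ the centralizers of
$a$ in $\fg$ and $\fk$.

For a fixed $a\in\fg$ the functions $y\mapsto h(y+\lambda a)$, with
$h\in I(\fg)$ and $\lambda\in\bbR$, commute for the Lie--Poisson
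bracket~\cite{MF78}. The integrability of the geodesic flow on an
adjoint orbit can be stated as follows.

\begin{theorem}[\cite{BJ04,MP04}]\label{th.10}
For every $a\in\fg$ there is $c\in\fg$ such that the functions
$$
h(y+\lambda a),\qquad h(\Ad g\,(y)+\lambda c),
\qquad h\in I(\fg),\ \lambda\in\bbR,
$$
of $(g,y)\in G\times(\fg^a)^\perp$ include $\dim\fg-\dim\fg^a$
independent ones.
\end{theorem}

We call \emph{standard} the metric on $T(G/K)=(G\times\fm)/K$ for
which the projection from the Riemannian product $G\times\fm$ is a
Riemannian submersion. It is complete. The zero section is the fixed
point set of the isometry $v\mapsto-v$, so it is totally geodesic. The
metric induced on it is the normal metric of $G/K$.

\begin{theorem}\label{th.11}
For every closed subgroup $K\subset G$ the geodesic flow of the
standard metric on $T(G/K)$ is Liouville integrable by means of
analytic functions polynomial in momenta.
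\end{theorem}

\begin{proof}
Write the points of $T^*G\times T^*\fm$ as $(g,y,v,w)$, where $y\in\fg$
is the left-trivialized momentum and $w\in\fm$ is the momentum
conjugate to $v$. The cotangent bundle of $(G\times\fm)/K$ is the
symplectic quotient $\Sigma/K$, where
$$
\Sigma=\{(g,y,v,w):\ y_\fk=[v,w]_\fk\}.
$$
The geodesic Hamiltonian is $\frac12(|y|^2+|w|^2)$.

Choose a generic $a\in\fm$ and put $\fl=\fg^a$, $\fk_0=\fk^a$. Then
$[\fl,\fl]\subset\fk_0$ (see~\cite[(2.5)]{My14}). Since $K$ is
compact, the gradients at $a$ of the $K$-invariant polynomials on
$\fm$ span a space of dimension $\dim\fm-\dim\fk+\dim\fk_0$. Take $c$
as in Theorem~\ref{th.10} and consider the linear span of the
functions
\begin{equation}\label{eq.8}
f(w),\qquad h(y+\lambda w),\qquad h(\Ad g\,(y)+\lambda c),
\end{equation}
where $f\in\bbR[\fm]^K$, $h\in I(\fg)$ and $\lambda\in\bbR$. It
consists of $K$-invariant functions polynomial in momenta, and it
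contains the Hamiltonian.

None of these functions depends on $v$. So their brackets are computed
on $T^*G$, with $w$ as a parameter. The second and the third family
in~\eqref{eq.8} are commutative by~\cite{MF78}, and functions of $y$
commute with functions of $\Ad g\,(y)$. Thus all these functions are
in involution.

We count the independent ones in three stages. First, the functions
$f(w)$ give $\dim\fm-\dim\fk+\dim\fk_0$ independent differentials at
each point of $\Sigma_1=\Sigma\cap\{w=a\}$, and they are constant on
$\Sigma_1$.

Secondly, the map $v\mapsto[v,a]_\fk$ has the image
$\fk\cap\fk_0^\perp$. So $(g,y)$ is a submersion of $\Sigma_1$ onto
$G\times\fk_0^\perp$. We have $\fk_0^\perp=\fl^\perp\oplus\fz_0$,
where $\fz_0=\fl\cap\fk_0^\perp$ lies in the centre of $\fl$. The span
of~\eqref{eq.8} contains the functions $\langle\grad h(w),y\rangle$,
which occur as coefficients in the expansion of $h(y+\lambda w)$ in
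$\lambda$. The vectors $\grad h(a)$ span the centre of $\fl$, by
Chevalley's restriction theorem. Hence on $\Sigma_1$ these functions
give $\dim\fl-\dim\fk_0$ independent differentials, and they vanish on
$\Sigma_2=\Sigma_1\cap\{y\in\fl^\perp\}$.

Thirdly, by Theorem~\ref{th.10} the restrictions of~\eqref{eq.8} to
$\Sigma_2$ give $\dim\fg-\dim\fl$ independent differentials at some
point. At this point the total number of independent differentials is
at least
$$
(\dim\fm-\dim\fk+\dim\fk_0)+(\dim\fl-\dim\fk_0)+(\dim\fg-\dim\fl)
=2\dim\fm .
$$
This is the dimension of $T(G/K)$.
\end{proof}

\begin{remark}
Every compact normal homogeneous space is thus a totally geodesic
submanifold of a complete Riemannian manifold whose geodesic flow is
polynomially Liouville integrable. The
conjecture~\cite[Conjecture~6.1]{B%
J04a} asks for commuting polynomial integrals on $G/K$ itself. The
functions~\eqref{eq.8} do not provide them, because $w=0$ on the
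subsystem. By Remark~\ref{re.4}, they cannot be obtained from a
theorem valid for arbitrary subsystems either.
\end{remark}

\end{document}
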